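# Nakajima's problem for nearly polynomial convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakajima's problem asks whether a convex body in $\mathbb R^n$ of constant width and constant brightness is a ball. It is open for $n\ge4$. We give an affirmative answer in every dimension when the support function is rational, or can be approximated by polynomials at a certain fixed geometric rate. The second case includes all entire support functions, and it follows from a stability estimate valid for all bodies of constant width. Further, we show that width and brightness determine a body with polynomial support function among all such bodies, up to translation and reflection. The problem for arbitrary convex bodies is not settled here.

## 1 Introduction

The width function of a convex body determines the even part of its support function, and the brightness function determines the even part of its surface area measure. Either function alone leaves much freedom, and it is an old question how much freedom remains when both are prescribed. In 1926 Nakajima [13] proved that a smooth convex body in $\mathbb R^3$ of constant width and constant brightness is a ball. Chakerian [1] replaced the ball by a centrally symmetric gauge body, and Howard [8] removed the smoothness assumption.

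In higher dimensions, Howard and Hug [9, 10] and Hug [11] characterized balls by the constancy of two projection functions, for many pairs of degrees. The pair consisting of width and brightness is not among them. Whether it characterizes balls for $n\ge 4$ is asked in [10], and an earlier claimed proof is refuted in [9]. Apart from smooth bodies of revolution, we know of no class of bodies for which an answer has been published.

This paper gives a partial answer in all dimensions. Theorem 3.1 bounds the asymmetry of an arbitrary body of constant width in terms of finitely many moments of its brightness function and the error of a polynomial approximation of its support function. It follows that the harmonic expansion of a counterexample cannot converge faster than a fixed geometric sequence, not even along a subsequence. We assume neither symmetry nor closeness to a ball. The geometric rate is a real restriction: our results do not cover all real analytic bodies.

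The proof evaluates the curvature equation at a point of the complexified sphere where a weighted modulus of the odd part of the support function is maximal. At such a point all radii of curvature have almost the same argument, except for one that can be controlled separately. This excludes cancellation in their elementary symmetric functions. Reading off derivatives at a point of maximal modulus is the principle of the Wiman–Valiron method [7]. We prove directly the version that we need.

In Section 4 we compare leading terms at infinity, in a complex form of the isotropic coordinates of Laguerre geometry [14]. This answers Nakajima's question, and Chakerian's relative version for polynomial gauge bodies, when the support function is rational. It also shows that width and brightness determine a polynomial support function up to the obvious ambiguities. The corresponding statement is false for smooth bodies and for polytopes; see [4, Theorems 3.3.17 and 3.3.18] and [5].

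## 2 Preliminaries

Let $n\ge3$, and put $d=n-1$ and $J=\lfloor d/2\rfloor$. A convex body is a compact convex subset of $\mathbb R^n$ with interior points. We refer to [4, 15] for convex geometry. The support, width and brightness functions of $K$ are $h_K$, $w_K(u)=h_K(u)+h_K(-u)$ and $b_K(u)=V_{n-1}(K|u^\perp)$. The letter $C$ denotes constants that depend only on $n$ and may change from line to line.

Integrals over $S^{n-1}$ refer to the invariant probability measure, and $\|f\|_{H^1}^2=\|f\|_2^2+\|\nabla f\|_2^2$. A function on $S^{n-1}$ is *polynomial* if it is the restriction of a polynomial. It is *rational* if it is a quotient of polynomials whose denominator has no zero on $S^{n-1}$. Let $\pi_m$ be the orthogonal projection in $L^2$ onto the polynomials of degree at most $m$, and let $E_m(f)$ be the distance from $f$ to this space in the maximum norm. The space has dimension at most $(m+1)^n$, so its elements satisfy
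$$\|f\|_\infty\le C^m\|f\|_2\qquad(m\ge1).\tag{2.1}$$

For a function $f$ on the sphere put $A_f=\nabla^2f+f\,I$. We regard $A_f(u)$ both as an endomorphism of $u^\perp$ and as a bilinear form. In terms of any smooth extension of $f$,
$$A_f(y,y')=D^2f(u)(y,y')+\big(f(u)-Df(u)u\big)\langle y,y'\rangle .\tag{2.2}$$
If $u,v$ are orthonormal and $\varphi(t)=f(u\cos t+v\sin t)$, then
$$A_f(v,v)=\varphi''(0)+\varphi(0).\tag{2.3}$$
We have $A_f=0$ exactly when $f$ is linear, and a $C^2$ function is a support function exactly when $A_f\ge0$. We write $\|A_f\|_\infty$ for the essential supremum of the operator norm over $S^{n-1}$. The $j$th elementary symmetric function of the eigenvalues, and also its polarization, is denoted by $\sigma_j$. The mixed discriminant is denoted by $\mathrm D$.

Suppose that $h_K\in C^{1,1}$, and write $h_K=h_0+p$ with $h_0$ even and $p$ odd. The surface area measure of $K$ has density $\det A_{h_K}$, whose even part is
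$$F_K=\tfrac12\big(\det(A_{h_0}+A_p)+\det(A_{h_0}-A_p)\big).\tag{2.4}$$
By Cauchy's projection formula, $b_K$ is the cosine transform of $F_K$. This transform multiplies spherical harmonics of even degree $k$ by numbers $\lambda_k$ satisfying $\lambda_0>0$ and $\lambda_{k+2}=-\frac{k-1}{n+k+1}\lambda_k$; see [6]. Hence $b_K$ determines $F_K$, and
$$\|\pi_\ell F_K-\pi_0F_K\|_2\le C^\ell\,\|\pi_\ell b_K-\pi_0b_K\|_2\qquad(\ell\ge1).\tag{2.5}$$
In tensor form, this correspondence between finitely many moments is the linear Crofton formula of [12] and its inversion.

If $K$ has constant width $2$, then $h_K=1+p$, where $p$ is odd, of class $C^{1,1}$, and $\|A_p\|_\infty\le1$; see [8]. In this case
$$F_K=1+\Psi(p),\qquad \Psi(p):=\sum_{j=1}^J\sigma_{2j}(A_p).\tag{2.6}$$
If the Steiner point of $K$ is the origin, then $\pi_1p=0$. Moreover $|p|\le1$, since the Steiner point lies in $K$.

**Lemma 2.1.** *Let $2\le j\le d$ and $f_0,\dots,f_j\in C^{1,1}(S^{n-1})$. Then*
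$$\Big|\int f_0\,\sigma_j(A_{f_1},\dots,A_{f_j})\Big|\le C\,\|f_1\|_{H^1}\|f_2\|_{H^1}\,\|A_{f_0}\|_\infty\prod_{i=3}^j\|A_{f_i}\|_\infty .$$

*Proof.* Convolution on the rotation group does not increase the norms on the right and converges in $W^{2,r}$ for every finite $r$. We may therefore assume that the functions are smooth.

The integral is symmetric in $f_0,\dots,f_j$, as it is a multiple of a mixed volume. Define a symmetric tensor field $T$ by $\operatorname{tr}(TX)=\sigma_j(X,A_{f_0},A_{f_3},\dots,A_{f_j})$. This field is divergence free, by polarization of the cofactor identity in [2]. Thus the integral equals
$$\int f_1\operatorname{tr}(TA_{f_2})=\int\big(f_1f_2\operatorname{tr}T-\langle T\nabla f_1,\nabla f_2\rangle\big),$$
and the assertion follows. ∎

## 3 A stability estimate for bodies of constant width

Our main result requires no regularity of the body.

**Theorem 3.1.** *There is a constant $C=C(n)>1$ with the following property. Let $K\subset\mathbb R^n$ be a convex body of constant width $2$ with Steiner point at the origin, and let $p=h_K-1$. Then, for every $m\ge1$ and $\ell=(n-1)(m+2)$,*
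$$\|p\|_{H^1}\le C^m\Big(\|p-\pi_mp\|_{H^1}+\|\pi_\ell b_K-\pi_0b_K\|_2^{1/2}\Big).\tag{3.1}$$

For constant brightness the last term vanishes, and we obtain the following answer to Nakajima's question.

**Corollary 3.2.** *There is a number $\theta_n>0$ such that a convex body $K\subset \mathbb R^n$ of constant width and constant brightness is a ball whenever*
$$\liminf_{m\to\infty}E_m(h_K)^{1/m}<\theta_n .\tag{3.2}$$
*In particular, $K$ is a ball if its support function on $S^{n-1}$ is the restriction of an entire function, or of a function holomorphic on a centred ball in $\mathbb C^n$ of radius greater than $1/\theta_n$.*

We first prove a lower bound for the oscillation of $\Psi(P)$ when $P$ is a polynomial, and then pass to general bodies by Lemma 2.1.

### 3.1 Growth on the complex sphere

Extend $\langle\cdot,\cdot\rangle$ bilinearly to $\mathbb C^n$, let $\|\cdot\|$ be the Hermitian norm, and put $\mathcal Q=\{z\in\mathbb C^n:\langle z,z\rangle=1\}$. Every $z\in\mathcal Q$ has the form
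$$z=u\cosh\rho+iv\sinh\rho,\qquad \|z\|^2=\cosh2\rho,\tag{3.3}$$
with real orthonormal vectors $u,v$ and $\rho=\rho(z)\ge0$. Let $\mathcal Q_r=\{z\in\mathcal Q:\rho(z)\le r\}$. For $\zeta\in\mathbb C$, the point $u\cos\zeta+v\sin\zeta$ has $\rho=|\operatorname{Im}\zeta|$.

Let $f$ be a polynomial of degree at most $m$. Then $f(u\cos\zeta+v\sin\zeta)$ is a trigonometric polynomial of degree at most $m$. Bernstein's inequalities and (2.3) give
$$\max_{\mathcal Q_r}|f|\le e^{mr}\|f\|_\infty,\qquad \|A_f\|_\infty\le(m^2+1)\|f\|_\infty .\tag{3.4}$$
In particular, the values of $f$ on $S^{n-1}$ determine its values on $\mathcal Q$.

Formula (2.2) defines $A_f(z)$ on $z^\perp=\{y\in\mathbb C^n:\langle z,y\rangle=0\}$ for all $z\in\mathcal Q$. We have
$$\sigma_j(A_f)=\sigma_j\big((D^2f+(f-Df\,z)I)(I-zz^\top)\big),$$
so $\Psi(f)$ is a polynomial of degree at most $d(m+2)$.

Let $\mathcal P$ be the set of odd real polynomials $P$, not identically zero on $S^{n-1}$, with $\pi_1P=0$. For $P\in\mathcal P$ write
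$$M(r)=\max_{\mathcal Q_r}|P|,\qquad \alpha=\|A_P\|_\infty .$$

**Lemma 3.3.** *Let $C_0=2\sum_{j\ge3}j^2e^{3-j}$ and $r_0=\log C_0$. For $P\in\mathcal P$, the value $M(r)$ is attained on $\{\rho=r\}$, and*
$$M(0)\le\alpha\le C_0e^{-3r}M(r)\qquad(r\ge1),\tag{3.5}$$
$$M(r+t)\ge e^{2t}M(r)\qquad(r\ge r_0,\ t\ge0).\tag{3.6}$$

*Proof.* The function $\alpha+P$ is the support function of a compact convex set with Steiner point at the origin, so it is nonnegative. As $P$ is odd, $M(0)\le\alpha$.

Write $P(u\cos\zeta+v\sin\zeta)=\sum c_je^{ij\zeta}$. Only odd $j$ occur, and shifting the contour gives $|c_j|\le e^{-|j|r}M(r)$. By (2.3), $A_P(v,v)=\sum(1-j^2)c_j$, where the terms $j=\pm1$ vanish. This proves (3.5).

By the three lines theorem,
$$r\mapsto\log\sup\{|P(u\cos\zeta+v\sin\zeta)|:\ \operatorname{Im}\zeta=r,\ u,v\text{ orthonormal}\}$$
is an even convex function. It is therefore nondecreasing for $r\ge0$, and equal to $\log M$ there. For $r\ge r_0$, (3.5) gives $\log M(r)-\log M(0)\ge2r$. Now (3.6) follows from convexity. ∎

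### 3.2 The radii of curvature at a maximum point

The next lemma is the main step. Its constants do not depend on the degree of $P$.

**Lemma 3.4.** *There are $r_1\ge r_0+2$ and $C_1\ge1$, depending only on $n$, with the following property. For every $P\in\mathcal P$ and $r\ge r_1$ there exist $z\in\mathcal Q_r$, $k\ge2$ and $q\in[M(r-1),\,2M(r+1)]$ such that*
$$C_1^{-1}kq^j\le|\sigma_j(A_P(z))|\le C_1kq^j\qquad(j=1,\dots,d).\tag{3.7}$$

*Proof.* Let $r\ge r_0+2$ and $R=\cosh2r$. Choose a point $z\in\mathcal Q_r$ at which $(R-\|z\|^2)|P(z)|$ is maximal, and write it as in (3.3). Then $\rho<r$ and $|P(z)|=M(\rho)$. Put
$$s=\|z\|^2,\qquad k=\frac{2s}{R-s},\qquad q=k|P(z)|.$$

Since $\cosh(2r-2)\le R/2$, comparison with the level $r-1$ gives $|P(z)|\ge M(r-1)/2$. By (3.6) we have $M(r-2)\le e^{-2}M(r-1)$, and hence $\rho>r-2$. The function $t\mapsto(R-\cosh2t)M(t)$ has a maximum at $t=\rho$. Using (3.6) to the right of this point, we find
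$$2\le \frac{2\sinh2\rho}{R-s}\le k .$$
It follows that $q\ge M(r-1)$.

For $y\in z^\perp$ consider the holomorphic curve $z(t)=(z+ty)(1+t^2\langle y,y\rangle)^{-1/2}$ in $\mathcal Q$. Put $N=-A_P(z)/P(z)$, $\mu'=DP(z)y/P(z)$ and $\mu=k\langle\bar z,y\rangle/s$. By (2.2),
$$\log\frac{P(z(t))}{P(z)}=t\mu'-\frac{t^2}2\big(N(y,y)+\langle y,y\rangle+\mu'^2\big)+O(|t|^3).$$
Furthermore,
$$x:=\frac{\|z(t)\|^2-s}{R-s}=\operatorname{Re}(t\mu)+\frac k{2s}|t|^2\|y\|^2-\frac k2\operatorname{Re}\big(t^2\langle y,y\rangle\big)+O(|t|^3).$$
By maximality, the real part of the first expression is at most $-\log(1-x)=x+x^2/2+O(|x|^3)$ for all small complex $t$. The first order terms give $\mu'=\mu$. We compare the second order terms, using $2(\operatorname{Re}t\mu)^2=|t\mu|^2+\operatorname{Re}(t\mu)^2$, and let the argument of $t$ vary. The result is
$$\Big|N(y,y)-(k-1)\langle y,y\rangle+\tfrac32\mu^2\Big|\le\frac ks\|y\|^2+\tfrac12|\mu|^2.\tag{3.8}$$

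Let $e_1=-iu\sinh\rho+v\cosh\rho$, and let $e_2,\dots,e_d$ be a real orthonormal basis of $\{u,v\}^\perp$. Together these vectors form a basis of $z^\perp$ that is orthonormal for $\langle\cdot,\cdot\rangle$. For $y=\sum y_je_j$ we have
$$\|y\|^2=s|y_1|^2+\sum_{j\ge2}|y_j|^2,\qquad \mu=-iky_1\tanh2\rho .$$
The vector $e_1$ is the derivative of $u\cos\zeta+v\sin\zeta$ at $\zeta=i\rho$. Cauchy's estimate therefore gives $q\tanh2\rho=|DP(z)e_1|\le M(r+1)$. Since $\rho\geq1$, it follows that $q\le2M(r+1)$.

Put $\tau=k^2\tanh^22\rho$, so that $\frac34k^2\le\tau\le k^2$. In the basis $(e_j)$, inequality (3.8) reads
$$N=(k-1)I+\tfrac32\tau\operatorname{diag}(1,0,\dots,0)+E,$$
$$|E(y,y)|\le\Big(k+\frac\tau2\Big)|y_1|^2+\frac ks\sum_{j\ge2}|y_j|^2 .$$
As $k\ge2$, we obtain
$$\operatorname{Re}N_{11}\ge\tau-1\ge k^2/2,\qquad |N_{11}|\le3k^2,$$
and, by polarization,
$$|E_{1i}|\le k^{3/2}s^{-1/2},\qquad |E_{il}|\le k/s\qquad(i,l\ge2).$$

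A principal minor of $N$ of order $j$ thus equals $(k-1)^j+O(k^j/s)$ if it does not involve the first index. If it does, it equals $N_{11}(k-1)^{j-1}+O(k^{j+1}/s)$. The implied constants depend only on $n$. Summation gives
$$\operatorname{Re}\sigma_j(N)\ge(2^{-j}-C/s)\,k^{j+1},\qquad|\sigma_j(N)|\le Ck^{j+1}.$$
Since $s\ge\cosh(2r-4)$, we can choose $r_1$ so that $C/s\le2^{-d-1}$ for all $r\ge r_1$. Multiplication by $|P(z)|^j$ yields (3.7). ∎

The terms of $\Psi$ could still cancel each other when $q$ is of order one. We avoid this range by using one of two radii.

**Proposition 3.5.** *There is $r_*=r_*(n)$ such that*
$$\max_{\mathcal Q_{r_*}}|\Psi(P)-\gamma|\ge\|A_P\|_\infty^2\qquad\text{for all }P\in\mathcal P,\ \gamma\in\mathbb R .$$

*Proof.* Put $\chi(t)=t^2+t^{2J}$, and choose $\delta\in(0,1)$ with $JC_1^2\delta^2\le1/2$. Let $z,k,q$ be as in Lemma 3.4. If $q\le\delta$, the first term of $\Psi(P)(z)$ is at least twice the sum of the moduli of the others. If $q\ge1/\delta$, the same holds for the last term. In both cases
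$$|\Psi(P)(z)|\ge\frac{\chi(q)}{2C_1}.\tag{3.9}$$

Choose $r_2\ge r_1$ such that $L=e^{3(r_2-1)}/C_0$ satisfies $L^2\ge2C_1(2^d+2)$. Then choose $r_*\ge r_2+2$ such that $e^{2(r_*-r_2-2)}\ge2/\delta^2$.

If $2M(r_2+1)\le\delta$, we apply Lemma 3.4 with $r=r_2$ and get $q\le\delta$. Otherwise we apply it with $r=r_*$, and (3.6) gives
$$q\ge M(r_*-1)\ge e^{2(r_*-r_2-2)}M(r_2+1)\ge1/\delta .$$
So (3.9) holds in either case. Moreover $q\ge L\alpha$ by (3.5), and hence $|\Psi(P)(z)|\ge(2^d+2)\chi(\alpha)$.

At a real point $u$ we have $|\Psi(P)(u)|\le2^d\chi(\alpha)$. The values of $\Psi(P)$ at $z$ and $u$ therefore differ by at least $2\alpha^2$, so one of them differs from $\gamma$ by at least $\alpha^2$. ∎

### 3.3 Passage to general bodies

*Proof of Theorem 3.1.* Put $P=\pi_mp$, $\tilde p=p-P$ and $\varepsilon=\|\pi_\ell b_K-\pi_0b_K\|_2$. If $P=0$, there is nothing to prove, so assume that $P\in\mathcal P$.

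The function $Y=\Psi(P)-\pi_0\Psi(P)$ is a polynomial of degree at most $\ell$. Proposition 3.5, (3.4) and (2.1) give $\alpha^2\le C^m\|Y\|_2$. By (3.5) we have $|P|\le\alpha$, and so $|\Delta P|=|\operatorname{tr}A_P-dP|\le2d\alpha$. Thus
$$\|P\|_{H^1}^2\le(2d+1)\alpha^2\le C^m\|Y\|_2.\tag{3.10}$$

To estimate $Y$, we write
$$\|Y\|_2^2=\int Y\,\Psi(p)-\int Y\big(\Psi(p)-\Psi(P)\big).$$
Since $Y$ has mean zero and degree at most $\ell$, (2.5) and (2.6) bound the first integral by $C^m\varepsilon\|Y\|_2$.

The difference $\Psi(p)-\Psi(P)$ is a sum of at most $d^2$ terms $\sigma_j(A_{\tilde p},A_{f_2},\dots,A_{f_j})$, with $j\ge2$ and each $f_i\in\{p,P\}$. We have $\|A_p\|_\infty\le1$ and $\|P\|_2\le\|p\|_2\le1$. By (2.1) and (3.4),
$$\|A_P\|_\infty\le C^m,\qquad\|A_Y\|_\infty\le C^m\|Y\|_2 .$$
Also $\|P\|_{H^1}\le\|p\|_{H^1}$. Lemma 2.1 now bounds the second integral by $C^m\|\tilde p\|_{H^1}\|p\|_{H^1}\|Y\|_2$. Hence
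$$\|Y\|_2\le C^m\big(\varepsilon+\|\tilde p\|_{H^1}\|p\|_{H^1}\big).$$
Together with (3.10) and $\|p\|_{H^1}^2=\|P\|_{H^1}^2+\|\tilde p\|_{H^1}^2$, this gives
$$\|p\|_{H^1}^2\le C^m\big(\varepsilon+\|\tilde p\|_{H^1}\|p\|_{H^1}\big).$$
Solving the quadratic inequality yields (3.1). ∎

*Proof of Corollary 3.2.* Condition (3.2) is invariant under translations and dilations, so we may normalize $K$ as in Theorem 3.1. Let $C$ be the constant of that theorem, and let $\tilde p=p-\pi_mp$. Since $|p|\le1$ and $|\Delta p|\le2d$,
$$\|\tilde p\|_{H^1}^2=\int\tilde p\,(p-\Delta p)\le(2d+1)\|\tilde p\|_2\le(2d+1)E_m(h_K).$$
As $b_K$ is constant, (3.1) gives $\|p\|_{H^1}^2\le(2d+1)C^{2m}E_m(h_K)$ for all $m$. With $\theta_n=C^{-2}$, condition (3.2) forces $p=0$. The last assertion follows by approximation with Taylor polynomials. ∎

**Example 3.6.** Let $Y_m(u)=\operatorname{Re}(u_1+iu_2)^m$. For small $t$, the function $1+tY_3$ is the support function of a body of constant width whose brightness is constant up to $O(t^2)$. The exponent $1/2$ in (3.1) therefore cannot be increased.

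Condition (3.2) does not force analyticity. Choose odd integers with $m_1\ge3$ and $m_{j+1}\ge e^{m_j^2}$, and put
$$h=1+\sum_{j\ge1}\frac{2^{-j}}{m_j^2+1}\,Y_{m_j}.$$
By (3.4), $h$ is the support function of a body of constant width. It satisfies $E_{m_j}(h)\le e^{-2m_j^2}$, but its Fourier coefficients on the circle in the $(u_1,u_2)$-plane show that it is not of class $C^3$.

## 4 Rational and polynomial support functions

A rational function may have complex poles arbitrarily close to $S^{n-1}$, so Corollary 3.2 does not apply to all rational support functions. They are covered by the next theorem, which also allows gauge bodies other than the ball.

**Theorem 4.1.** *Let $K_0$ be an origin-symmetric convex body with polynomial support function, and let $K$ be a convex body with rational support function. If $w_K=w_{K_0}$ and $b_K=\beta b_{K_0}$ for some $\beta>0$, then $K$ is a translate of $K_0$. In particular, a convex body of constant width and constant brightness with rational support function is a ball.*

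For polynomial support functions, neither body has to be symmetric.

**Theorem 4.2.** *Let $K$ and $L$ be convex bodies with polynomial support functions. If $w_K=w_L$ and $b_K=b_L$, then $L$ is a translate of $K$ or of $-K$.*

### 4.1 Expansion at infinity

For $\epsilon\in\mathbb C\setminus\{0\}$ and $x\in\mathbb C^{n-2}$ put
$$z(\epsilon,x)=\frac{\xi(\epsilon,x)}{\epsilon},\qquad \xi(\epsilon,x)=\Big(x,\ \frac{1+\epsilon^2-\langle x,x\rangle}2,\ \frac{1-\epsilon^2+\langle x,x\rangle}{2i}\Big).$$
These are coordinates on the dense subset $\{z_{n-1}+iz_n\ne0\}$ of the irreducible variety $\mathcal Q$. The antipodal map is $\epsilon\mapsto-\epsilon$, and the metric is $\epsilon^{-2}(\langle dx,dx\rangle-d\epsilon^2)$. With $G=\epsilon f$, the endomorphism $A_f$ has the matrix
$$A_f=\epsilon\operatorname{diag}(-1,1,\dots,1)\,D^2_{(\epsilon,x)}G+(\partial_\epsilon G)\,I .\tag{4.1}$$
Indeed, the two sides are linear differential operators with the same second order part. Both annihilate the linear functions, for which $G$ is a combination of $1$, the $x_i$ and $\epsilon^2-\langle x,x\rangle$. The first order jets of the linear functions span all first order jets, so the operators agree.

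By (3.4), an identity between rational functions on $S^{n-1}$ persists on $\mathcal Q$. A nonzero rational function has a Laurent expansion
$$f=\epsilon^{-k}\big(g(x)+O(\epsilon)\big),\qquad 0\ne g\in\mathbb C(x).$$
We call $k$ the *order* and $g$ the *leading coefficient* of $f$. The order is even if $f$ is even, and odd if $f$ is odd.

Suppose that $f=f_0+\dots+f_k$ on the sphere, where $f_j$ is a homogeneous harmonic polynomial of degree $j$ and $f_k\ne0$. Then the coefficient of $\epsilon^{-k}$ is $f_k(\xi(0,x))$. The multiples of the points $\xi(0,x)$ are dense in the irreducible cone $\{\langle z,z\rangle=0\}$, and no nonzero complex harmonic polynomial is divisible by $\langle z,z\rangle$. Hence $f$ has order $k$, and the complex linear map $f_k\mapsto g$ is injective.

**Lemma 4.3.** *(a) If $f$ is an odd rational function of order at most $1$, then $A_f=O(\epsilon)$.*

*(b) A rational function $f$ of order $k$ satisfies $A_f=O(\epsilon^{-k})$. If $f_1,\dots,f_d$ have orders $k_i\in\{0,2,3,4,\dots\}$ and leading coefficients $g_i$, then $\mathrm D(A_{f_1},\dots,A_{f_d})$ has order $\sum k_i$ and leading coefficient*
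$$\Big(1+\frac1d\sum_{i=1}^dk_i\Big)\prod_{i=1}^d(1-k_i)g_i .$$

*Proof.* In case (a), $G$ is regular and even in $\epsilon$, so the claim follows from (4.1).

For (b), we insert $G=\epsilon^{1-k}(g+O(\epsilon))$ in (4.1) and obtain
$$A_f=\epsilon^{-k}\big((1-k)\,g\operatorname{diag}(1+k,1,\dots,1)+O(\epsilon)\big).$$
The mixed discriminant of the matrices $\operatorname{diag}(1+k_i,1,\dots,1)$ is $1+\frac1d\sum k_i$. ∎

### 4.2 Comparison of leading terms

*Proof of Theorem 4.1.* Write $h_0=h_{K_0}$, $A_0=A_{h_0}$ and $h_K=h_0+p$. Then $p$ is odd and rational, and we may assume that $p\ne0$. Since $F_K=\beta F_{K_0}$, formula (2.4) gives
$$\sum_{j=1}^J\binom d{2j}\mathrm D\big(A_p[2j],A_0[d-2j]\big)=(\beta-1)\det A_0 .\tag{4.2}$$
The order $k_0$ of $h_0$ is even and nonnegative, and the order $k$ of $p$ is odd. By Lemma 4.3, $\det A_0$ has order $dk_0$.

If $k\ge3$ and $k>k_0$, the term $j=J$ has larger order than every other term in (4.2), which is impossible. Thus $k\le1$ or $k<k_0$, and in both cases $A_p=O(\epsilon^{1-k_0})$. The left side of (4.2) is then $O(\epsilon^{2-dk_0})$, so $\beta=1$.

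Consequently, each projection $K|u^\perp$ has the same volume as its central symmetral $K_0|u^\perp$. By the equality case of the Brunn–Minkowski inequality, the two are translates, so $p$ is linear on $S^{n-1}\cap u^\perp$. Since $n\ge3$, every great circle lies in such a subsphere. Now (2.3) gives $A_p=0$, and $p$ is linear. ∎

*Proof of Theorem 4.2.* Let $h_0$ be the common even part of $h_K$ and $h_L$, and let $A_0=A_{h_0}$. Write
$$h_K=h_0+f+f',\qquad h_L=h_0+f-f'$$
with odd polynomials $f,f'$. If $f'$ is linear, then $L$ is a translate of $K$. If $f$ is linear, then $L$ is a translate of $-K$.

Suppose that neither is linear. Their orders $k,k'$ are then odd and at least $3$, while the order $k_0$ of $h_0$ is even and nonnegative. By (2.4), the identity $F_K=F_L$ becomes
$$\sum_{\substack{i,j\text{ odd}\\ i+j\le 2J}}\frac{d!}{i!\,j!\,(d-i-j)!}\,\mathrm D\big(A_f[i],A_{f'}[j],A_0[d-i-j]\big)=0 .\tag{4.3}$$
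This is symmetric in $f$ and $f'$, so we may assume that $k\ge k'$. By Lemma 4.3, the term $(i,j)$ has order
$$dk_0+(i+j)(k-k_0)-j(k-k').$$
If $k<k_0$, the term $(1,1)$ is the only one of maximal order. If $k>k_0$ and $k>k'$, the term $(2J-1,1)$ is the only one. Both cases contradict (4.3).

It remains to consider $k=k'>k_0$. The terms of maximal order are those with $i+j=2J$. Let $g,g'$ be the leading coefficients of $f,f'$. By Lemma 4.3, the leading coefficients of these terms add up to a nonzero multiple of
$$2\sum_{i\text{ odd}}\binom{2J}i g^ig'^{\,2J-i}=(g+g')^{2J}-(g-g')^{2J}.$$
This expression must vanish, so $g+g'=\zeta(g-g')$ for a root of unity $\zeta$. By the injectivity noted before Lemma 4.3, the harmonic components of degree $k$ satisfy
$$(1-\zeta)f_k+(1+\zeta)f'_k=0 .$$
Both components are real and nonzero. Hence $\zeta\ne\pm1$, and $(1+\zeta)/(1-\zeta)$ is a nonzero real number. But this quotient is purely imaginary when $|\zeta|=1$, a contradiction. ∎

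For $n\ge4$, any counterexample to Nakajima's problem must therefore have a support function that is not rational and satisfies $\liminf_m E_m(h_K)^{1/m}\ge\theta_n$. We do not know whether such a body exists. For general background on the problem and on bodies of constant width, see [3, 4].

## References

1. G. D. Chakerian, Sets of constant relative width and constant relative brightness, *Trans. Amer. Math. Soc.* 129 (1967), 26–37.
2. S.-Y. Cheng and S.-T. Yau, On the regularity of the solution of the $n$-dimensional Minkowski problem, *Comm. Pure Appl. Math.* 29 (1976), 495–516.
3. G. D. Chakerian and H. Groemer, Convex bodies of constant width, in *Convexity and its Applications*, Birkhäuser, 1983, 49–96.
4. R. J. Gardner, *Geometric Tomography*, 2nd ed., Cambridge University Press, 2006.
5. P. Goodey, R. Schneider and W. Weil, On the determination of convex bodies by projection functions, *Bull. London Math. Soc.* 29 (1997), 82–88.
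6. H. Groemer, *Geometric Applications of Fourier Series and Spherical Harmonics*, Cambridge University Press, 1996.
7. W. K. Hayman, The local growth of power series: a survey of the Wiman–Valiron method, *Canad. Math. Bull.* 17 (1974), 317–358.
8. R. Howard, Convex bodies of constant width and constant brightness, *Adv. Math.* 204 (2006), 241–261.
9. R. Howard and D. Hug, Smooth convex bodies with proportional projection functions, *Israel J. Math.* 159 (2007), 317–341.
10. R. Howard and D. Hug, Nakajima's problem: convex bodies of constant width and constant brightness, *Mathematika* 54 (2007), 15–24.
11. D. Hug, Nakajima's problem for general convex bodies, *Proc. Amer. Math. Soc.* 137 (2009), 255–263.
12. A. Kousholt, M. Kiderlen and D. Hug, Surface tensor estimation from linear sections, arXiv:1404.6907.
13. S. Nakajima, Eine charakteristische Eigenschaft der Kugel, *Jber. Deutsch. Math.-Verein.* 35 (1926), 298–300.
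14. H. Pottmann and M. Peternell, Applications of Laguerre geometry in CAGD, *Comput. Aided Geom. Design* 15 (1998), 165–186.
15. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
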